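\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Monge-Amp\`ere eigenvalue problem via polarity]
{The Monge-Amp\`ere eigenvalue problem on bounded convex domains via polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's theorem on the existence, uniqueness, variational
characterization and stability of the Monge-Amp\`ere eigenvalue of an arbitrary
bounded convex domain. One change of variables turns the Monge-Amp\`ere energy
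into the integral of a maximum over the polar body. Uniqueness of the eigenvalue
and of the eigenfunction then reduces to the fact that a maximum dominates each
of its terms. The same formula gives existence, monotonicity in the domain and
the global Lipschitz bound for the eigenfunctions. Regularity theory is needed
only for their interior smoothness.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

\subsection{The Monge-Amp\`ere eigenvalue problem}
Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded open convex domain. We look for
a constant $\lambda>0$ and a nonzero convex function $u\in C(\ov\Omega)$ with
\begin{equation}\label{EVP}
\det D^2u=\lambda|u|^n\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega.
\end{equation}
The equation is meant in the sense of Aleksandrov: the Monge-Amp\`ere measure
$Mu$ equals $\lambda|u|^n\,dx$. For smooth, uniformly convex $\Omega$, Lions
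\cite{Ls} proved that \eqref{EVP} is solvable for exactly one $\lambda$ and that
$u$ is determined up to a positive factor. Tso \cite{Tso} identified this
$\lambda$ as the infimum of a Rayleigh quotient. Le \cite{L1} removed all
assumptions on $\p\Omega$.

To state Le's result, let $\K(\Omega)$ be the set of nonzero convex functions in
$C(\ov\Omega)$ that vanish on $\p\Omega$. They are negative in $\Omega$. Put
\begin{equation}\label{lam_def}
E(u)=\int_\Omega|u|\,dMu\in[0,\infty],\qquad
\lambda[\Omega]=\inf_{u\in\K(\Omega)}\frac{E(u)}{\int_\Omega|u|^{n+1}\,dx}.
\end{equation}

\begin{thm}[The Monge-Amp\`ere eigenvalue problem]\label{main}
Let $\Omega\subset\R^n$ be a bounded open convex domain and let
$\lambda=\lambda[\Omega]$.
\begin{itemize}
\item[(i)] $c(n)|\Omega|^{-2}\leq\lambda[\Omega]\leq C(n)|\Omega|^{-2}$.
\item[(ii)] The infimum in \eqref{lam_def} is attained by a solution
$u\in\K(\Omega)$ of \eqref{EVP}, and $u\in C^{0,1}(\ov\Omega)\cap C^\infty(\Omega)$.
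In particular, $u\in C^{0,\beta}(\ov\Omega)$ for every $\beta\in(0,1)$.
\item[(iii)] If $\Lambda>0$ and $v\in\K(\Omega)$ satisfy
$\det D^2v=\Lambda|v|^n$ in $\Omega$, then $\Lambda=\lambda$ and $v=mu$ for some
constant $m>0$.
\item[(iv)] If bounded open convex domains $\Omega_k$ converge to $\Omega$ in the
Hausdorff distance, then $\lambda[\Omega_k]\to\lambda[\Omega]$.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{L1}, with the H\"older continuity in (ii) strengthened
to the Lipschitz continuity that Le obtained later in \cite{L3}. Our contribution
is the proof, which is given in Section \ref{sec_proof}.

\subsection{On the proof of Theorem \ref{main} and related results}
The argument in \cite{L1} approximates $\Omega$ by smooth domains and the exponent
$n$ by smaller ones, and builds on the theorems of Lions and Tso. Its hardest part
is (iii), which needs a nonlinear integration by parts together with boundary
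estimates for the eigenfunctions; see also \cite[Chapter 11]{L2}. Lu and Zeriahi
\cite{LZ} found another approach, valid for general measures, through
plurisubharmonic envelopes and mixed Monge-Amp\`ere inequalities. Le \cite{L4}
developed a real version of it based on mixed Monge-Amp\`ere measures.

The work closest to ours is that of Zhou \cite{Z}. Zhou writes
$E(u)=(n+1)\int_{\R^n}(u^*-h_\Omega)$, where $u^*$ is the Legendre transform of
$u$ and $h_\Omega$ is the support function of $\Omega$, and joins two
eigenfunctions by the path along which $u^*$ varies linearly. Their
proportionality follows from a concavity property along this path and the
equality case of the Brunn-Minkowski inequality in a higher-dimensional space.
That method also covers $\det D^2u=|u|^p$ with $p>n$, which we do not consider.

We use polarity in place of the Legendre transform. Suppose that $0\in\Omega$. For
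$f\in C(\ov\Omega)$, set
\begin{equation}\label{hat}
\Omega^\circ=\{y\in\R^n: x\cdot y<1\text{ for all }x\in\ov\Omega\},\qquad
\hat f(y)=\max_{x\in\ov\Omega}\frac{|f(x)|}{1-x\cdot y}\quad(y\in\Omega^\circ).
\end{equation}

\begin{prop}[Polar formula and Picone inequality]\label{key}
Let $0\in\Omega$ and $u\in\K(\Omega)$. Then
\begin{equation}\label{polar}
E(u)=\int_{\Omega^\circ}\hat u^{\,n+1}\,dy,
\end{equation}
and for every $f\in C(\ov\Omega)$,
\begin{equation}\label{picone}
\int_\Omega\frac{|f|^{n+1}}{|u|^n}\,dMu\leq\int_{\Omega^\circ}\hat f^{\,n+1}\,dy.
\end{equation}
If $f\in\K(\Omega)$, $E(f)<\infty$ and equality holds in \eqref{picone}, then $f$
is a positive multiple of $u$.
\end{prop}

After a change of variables, \eqref{picone} is a pointwise comparison of the
maximum in \eqref{hat} with one of its terms. Part (iii) and the monotonicity of
$\lambda[\cdot]$ follow from \eqref{picone} in a few lines, and monotonicity
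gives (i) and (iv). Formula \eqref{polar} gives the compactness, the lower
semicontinuity and the first variation needed for existence, and also the
Lipschitz bound. Thus we need no approximation of the domain or of the equation,
no integration by parts, no mixed measures and no Brunn-Minkowski inequality.
Outside the proof of interior smoothness, we do not even use the comparison
principle or the solvability of the Dirichlet problem.

Several ingredients have a history. The function $1/\hat f$ is the dual of $|f|$
in the sense of Artstein-Avidan, Klartag and Milman \cite{AKM}; see \cite{AR} for
the differential calculus of a related transform. Formula \eqref{polar} and
Zhou's formula compute the volume of the same set of affine functions in different
coordinates. For convex $f$, inequality \eqref{picone}, with $E(f)$ on the right,
is known: see \cite[Section 3]{LZ}, where its complex version is deduced from the
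uniqueness of the eigenvalue, and \cite[Theorem 1.2(ii)]{L4}. Here it is proved
first and directly, with its equality case. Deducing simplicity from a Picone
inequality is familiar for the $p$-Laplacian \cite{AH}, and our treatment of
equality parallels the optimal transport approach to Aleksandrov's curvature
problem of Oliker \cite{O} and Bertrand \cite{B}. Taking variations through convex
envelopes goes back to Aleksandrov's solution of the Minkowski problem (see
\cite{Sch}) and is used for the present problem in \cite{L4}.

\medskip
Constants written $c(n)$ and $C(n)$ are positive and depend on $n$ alone. We write
$|A|$ for Lebesgue measure and $B_r$ for the open ball of radius $r$ about the
origin. All domains are nonempty.

Section \ref{sec_pre} lists the results that we quote. Section \ref{sec_est}
contains the change of variables, the proof of Proposition \ref{key} and a
boundary estimate. Theorem \ref{main} is proved in Section \ref{sec_proof}.

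\section{Preliminaries}\label{sec_pre}
Let $u$ be convex on $\Omega$. An affine function $L$ \emph{supports} $u$ at
$x\in\Omega$ if $L\leq u$ in $\Omega$ and $L(x)=u(x)$. The set of slopes of such
functions is $\p u(x)$. Note that a supporting function is determined by its
slope. For a Borel set $B\subset\Omega$, put
$$\p u(B)=\bigcup_{x\in B}\p u(x),\qquad Mu(B)=|\p u(B)|.$$

\begin{lem}[Aleksandrov; see {\cite[Section 1.1]{G}}]\label{null}
The slopes that belong to $\p u(x)\cap\p u(z)$ for some pair of distinct points
$x,z\in\Omega$ form a Lebesgue null set. Moreover, $Mu$ is a Borel measure on
$\Omega$ that is finite on compact sets.
\end{lem}

\begin{lem}[Area formula; see {\cite[Chapter 3]{EG}}]\label{area}
A locally Lipschitz, injective map $T$ from an open subset of $\R^n$ to $\R^n$ is
differentiable almost everywhere, and $|T(A)|=\int_A|\det DT|\,dy$ for every
measurable subset $A$ of its domain.
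\end{lem}

\begin{lem}[John; see {\cite[Theorem 10.12.2]{Sch}}]\label{john}
Every bounded open convex domain has a translate $\Omega$ with
$\mathcal E\subset\Omega\subset n\mathcal E$ for some open ellipsoid $\mathcal E$
centered at the origin.
\end{lem}

The last result combines Caffarelli's strict convexity theorem \cite{C1} and
interior $C^{2,\alpha}$ estimate \cite{C2} with Schauder theory; see also
\cite{Fi}. It is used only to show that $u\in C^\infty(\Omega)$.

\begin{thm}[Interior regularity]\label{reg}
Let $\omega$ be a bounded open convex domain. Let $w\in\K(\omega)$ satisfy
$Mw=g\,dx$, where $g$ lies between two positive constants. If
$g\in C^{k,\alpha}_{loc}(\omega)$ for an integer $k\geq0$ and some
$\alpha\in(0,1)$, then $w\in C^{k+2,\alpha}_{loc}(\omega)$.
\end{thm}

\section{Integral identities and estimates}\label{sec_est}

\subsection{A change of variables}
Assume that $0\in\Omega$. Then $\Omega^\circ$ is bounded, open and convex. Write
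$\ell_y(x)=1-x\cdot y$. The affine functions that are positive on $\ov\Omega$ are
exactly the functions $t\ell_y$ with $t>0$ and $y\in\Omega^\circ$, and
\begin{equation}\label{least}
\hat f(y)\ \text{ is the least $t\geq0$ such that }\ |f|\leq t\ell_y
\ \text{ on }\ov\Omega.
\end{equation}
As a maximum of convex functions of $y$, the function $\hat f$ is convex, hence
locally Lipschitz, on $\Omega^\circ$. A point at which the maximum in \eqref{hat}
is attained will be called a \emph{contact point} of $f$ for $y$. If
$u\in\K(\Omega)$, then $\hat u\geq|u(0)|>0$, so the contact points of $u$ lie in
$\Omega$.

\begin{lem}\label{change}
Let $u\in\K(\Omega)$, and let $G\subset\Omega^\circ$ be the Borel set of full
measure on which $\hat u$ is differentiable.
\begin{itemize}
\item[(a)] $|u(x)|=\inf_{y\in\Omega^\circ}\hat u(y)\ell_y(x)$ for all $x\in\Omega$.
\item[(b)] For $y\in G$, the function $u$ has exactly one contact point $X_u(y)$,
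and
\begin{equation}\label{grad}
D\log\hat u(y)=\frac{X_u(y)}{1-X_u(y)\cdot y}.
\end{equation}
\item[(c)] For every Borel function $g\geq0$ on $\Omega$,
\begin{equation}\label{cov}
\int_\Omega g\,|u|\,dMu=\int_{\Omega^\circ}g(X_u(y))\,\hat u(y)^{n+1}\,dy.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{least}, $|u(x)|$ is at most the infimum. Conversely, let $L$ support
$u$ at $x$ and let $\e>0$. Then $\e-L>|u|$ on $\ov\Omega$, so $\e-L=t\ell_y$ with
$y\in\Omega^\circ$ and $t\geq\hat u(y)$. Hence $\hat u(y)\ell_y(x)\leq|u(x)|+\e$.

(b) Let $x$ be a contact point for $y\in G$, and put $q=D\log\hat u(y)$. The
function $\eta\mapsto\hat u(\eta)(1-x\cdot\eta)$ attains its minimum $|u(x)|$ at
$\eta=y$. Differentiating its logarithm gives $q=x/(1-x\cdot y)$. Consequently,
\begin{equation}\label{qy}
1+q\cdot y=\frac1{1-x\cdot y}=\frac{\hat u(y)}{|u(x)|},\qquad
x=\frac{q}{1+q\cdot y}.
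\end{equation}
The last formula shows that $x$ is unique and that $X_u$ is a Borel map.

(c) Consider the locally Lipschitz map $T(y)=\hat u(y)\,y$ on $\Omega^\circ$. The
affine function $L_y=-\hat u(y)\ell_y$ has slope $T(y)$, lies below $u$, and
touches $u$ exactly at the contact points for $y$. So $T(y)$ determines $L_y$,
which determines $y$; that is, $T$ is injective. Also, for $y\in G$ we have
$T(y)\in\p u(x)$ if and only if $x=X_u(y)$.

Next, $T(G)$ contains almost every $p\in\p u(\Omega)$. Indeed, let $L$ have slope
$p$ and support $u$ at $x\in\Omega$. If $L<0$ on $\ov\Omega$, then $L=-t\ell_y$
with $y\in\Omega^\circ$, and $t=\hat u(y)$ because $L$ touches $u$. Thus $p=T(y)$.
Otherwise $L(z)=0=u(z)$ for some $z\in\p\Omega$. Then $u=L$ on the segment $[x,z]$
by convexity, so $p$ lies in the null set of Lemma \ref{null}. Finally,
$T(\Omega^\circ\setminus G)$ is null by Lemma \ref{area}.

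Therefore $\p u(B)$ and $T(X_u^{-1}(B))$ differ by a null set for each Borel set
$B\subset\Omega$. On $G$, by \eqref{qy},
$$\det DT=\det\big(\hat u\,(I+y\otimes q)\big)=\hat u^{\,n}(1+q\cdot y)
=\frac{\hat u^{\,n+1}}{|u(X_u)|}.$$
The area formula now gives
$$Mu(B)=\int_{X_u^{-1}(B)}\frac{\hat u^{\,n+1}}{|u(X_u)|}\,dy.$$
In other words, $Mu$ is the image under $X_u$ of the measure
$\hat u^{\,n+1}|u(X_u)|^{-1}dy$. Integrating $g|u|$ against it proves \eqref{cov}.
\end{proof}

\subsection{Integral estimates}
\begin{proof}[Proof of Proposition \ref{key}]
Taking $g=1$ in \eqref{cov} gives \eqref{polar}. Taking $g=|f/u|^{n+1}$ and using
$\hat u(y)=|u(X_u(y))|/(1-X_u(y)\cdot y)$ gives
$$\int_\Omega\frac{|f|^{n+1}}{|u|^n}\,dMu
=\int_{\Omega^\circ}\left(\frac{|f(X_u(y))|}{1-X_u(y)\cdot y}\right)^{n+1}dy
\leq\int_{\Omega^\circ}\hat f^{\,n+1}\,dy.$$
Suppose that $f\in\K(\Omega)$ and that the two sides are finite and equal. Then
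$X_u(y)$ is a contact point of $f$ for almost every $y$, so $X_u=X_f$ almost
everywhere. By \eqref{grad}, the locally Lipschitz function
$\log\hat f-\log\hat u$ has zero gradient almost everywhere in the convex set
$\Omega^\circ$. Hence $\hat f=m\hat u$ for a constant $m>0$, and $f=mu$ by Lemma
\ref{change}(a).
\end{proof}

Formula \eqref{polar} also contains the energy form of Aleksandrov's classical
estimate.

\begin{lem}\label{alex}
For every bounded open convex domain $\Omega$, every $u\in\K(\Omega)$ and every
$x\in\Omega$,
$$|u(x)|^{n+1}\leq C(n)(\diam\Omega)^{n-1}\dist(x,\p\Omega)\,E(u).$$
\end{lem}

\begin{proof}
Translate so that $x=0$. Since $\hat u\geq|u(0)|$, \eqref{polar} gives
$E(u)\geq|u(0)|^{n+1}|\Omega^\circ|$. Let $z$ be a point of $\p\Omega$ nearest to
$0$. Then $\xi\cdot z\leq|z|^2$ for all $\xi\in\ov\Omega$, so the closure of
$\Omega^\circ$ contains $z/|z|^2$. It also contains $B_{1/\diam\Omega}$. Hence it
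contains a cone of height $1/|z|$ over an $(n-1)$-dimensional ball of radius
$1/\diam\Omega$, and $|\Omega^\circ|\geq c(n)(\diam\Omega)^{1-n}|z|^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}
Part (ii) follows from Propositions \ref{exist} and \ref{lip}, part (iii) is
Proposition \ref{unique}, and parts (i) and (iv) are contained in Proposition
\ref{stable}. The problem is invariant under translations, so we assume that
$0\in\Omega$ whenever $\Omega^\circ$ is used.

\subsection{Existence of the eigenfunctions}
\begin{prop}\label{exist}
We have $0<\lambda[\Omega]<\infty$. The infimum in \eqref{lam_def} is attained,
and every minimizer solves \eqref{EVP} with $\lambda=\lambda[\Omega]$.
\end{prop}

\begin{proof}
\emph{Step 1 (A minimizer exists).} The function $-\dist(\cdot,\p\Omega)$ belongs
to $\K(\Omega)$ and has slopes in $\ov B_1$. So its energy is finite, and
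$\lambda<\infty$. Take a minimizing sequence $u_k$ with
$\|u_k\|_{L^\infty(\Omega)}=1$. The energies $E(u_k)$ are bounded, so by Lemma
\ref{alex}, $|u_k|\leq C\dist(\cdot,\p\Omega)^{1/(n+1)}$ with $C$ independent of
$k$. Uniformly bounded convex functions are locally equi-Lipschitz. Hence a
subsequence converges uniformly on $\ov\Omega$ to some $u\in\K(\Omega)$. Along it,
$\hat u_k\to\hat u$ pointwise, and \eqref{polar} and Fatou's lemma give
$$E(u)\leq\liminf_{k\to\infty}E(u_k)=\lambda\int_\Omega|u|^{n+1}\,dx.$$
Thus $u$ is a minimizer. Since $E(u)>0$ by \eqref{polar}, we have $\lambda>0$.

\emph{Step 2 (The first variation).} Let $u$ be any minimizer. Fix
$\varphi\in C_c(\Omega)$ with $|\varphi|\leq1$. For $0<t<1$, put
$$f_t=(1+t\varphi)^{\frac1{n+1}}\,u,$$
and let $w_t$ be the largest convex function on $\ov\Omega$ lying below $f_t$. We
have $2u\leq w_t\leq f_t\leq0$, so $w_t\in\K(\Omega)$. The same affine functions
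lie below $w_t$ and below $f_t$, so $\hat w_t=\hat f_t$ by \eqref{least}.
Therefore
$$\int_{\Omega^\circ}\hat f_t^{\,n+1}\,dy=E(w_t)
\geq\lambda\int_\Omega|w_t|^{n+1}\,dx
\geq\lambda\int_\Omega(1+t\varphi)|u|^{n+1}\,dx.$$
Subtracting $\int_{\Omega^\circ}\hat u^{\,n+1}dy=\lambda\int_\Omega|u|^{n+1}dx$
and dividing by $t$, we get
\begin{equation}\label{quot}
\int_{\Omega^\circ}Q_t\,dy\geq\lambda\int_\Omega\varphi|u|^{n+1}\,dx,
\qquad\text{where } Q_t=\frac{\hat f_t^{\,n+1}-\hat u^{\,n+1}}{t}.
\end{equation}

Fix a point $y$ at which $\hat u$ is differentiable, and let $x_t$ be a contact
point of $f_t$ for $y$. Testing the maximum that defines $\hat f_t(y)$ with
$X_u(y)$, and the one that defines $\hat u(y)$ with $x_t$, we find
$$\varphi(X_u(y))\,\hat u(y)^{n+1}\leq Q_t(y)\leq\varphi(x_t)\,\hat u(y)^{n+1}.$$
As $t\to0$, $f_t\to u$ uniformly. So every limit point of $x_t$ is a contact point
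of $u$, and $x_t\to X_u(y)$ by Lemma \ref{change}(b). Thus
$Q_t\to\varphi(X_u)\hat u^{\,n+1}$ almost everywhere, and
$|Q_t|\leq\hat u^{\,n+1}\in L^1(\Omega^\circ)$. Dominated convergence in
\eqref{quot}, and \eqref{cov} applied to the positive and negative parts of
$\varphi$, yield
$$\int_\Omega\varphi|u|\,dMu\geq\lambda\int_\Omega\varphi|u|^{n+1}\,dx.$$
The same holds for $-\varphi$, so this is an equality for all $\varphi$. Since
$|u|>0$ in $\Omega$, we conclude that $Mu=\lambda|u|^n\,dx$.
\end{proof}

\subsection{Regularity of the eigenfunctions}
The Lipschitz bound is proved in \cite{L3} with a barrier and a comparison
principle. We obtain it from Lemma \ref{alex} by an iteration of De Giorgi type.

\begin{prop}\label{lip}
If $u\in\K(\Omega)$ solves \eqref{EVP}, then
$u\in C^{0,1}(\ov\Omega)\cap C^\infty(\Omega)$.
\end{prop}

\begin{proof}
Normalize $\|u\|_{L^\infty(\Omega)}=1$ and put $D=\diam\Omega$.

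\emph{Step 1 (Global Lipschitz bound).} Fix $z\in\Omega$. Choose orthogonal
coordinates, with origin at a boundary point nearest to $z$, such that
$\Omega\subset\{x_n>0\}$ and $z_n=\dist(z,\p\Omega)$. For $R,\tau>0$, let
$P(R,\tau)$ be the statement
$$|u(x)|\leq Rx_n\quad\text{for all }x\in\Omega\text{ with }x_n\geq\tau.$$
Let $A=(C(n)\lambda D^{2n-2})^{1/n}$, with $C(n)$ from Lemma \ref{alex}. We claim
that
\begin{equation}\label{step}
P(R,\tau)\ \text{ and }\ A\tau^{2/n}\leq\tfrac12\qquad\text{imply}\qquad
P\big((1+4A\tau^{2/n})R,\ \tau/2\big).
\end{equation}
Let $w=u+Rx_n$ and $\omega=\{x\in\Omega:w(x)<0\}$. If $\omega$ is empty, the claim
is clear. Otherwise $\omega$ is an open convex subset of $\{0<x_n<\tau\}$, so
$|\omega|\leq D^{n-1}\tau$ and $\dist(\cdot,\p\omega)\leq\tau$ in $\omega$. Since
$w\geq0$ on $\p\Omega$, we have $w\in\K(\omega)$. Let
$h=\|w\|_{L^\infty(\omega)}$. In $\omega$,
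$$Mw=Mu\leq\lambda(h+R\tau)^n\,dx.$$
Lemma \ref{alex}, applied to $w$ on $\omega$, gives
$$h^{n+1}\leq C(n)D^{n-1}\tau\cdot h\,\lambda(h+R\tau)^nD^{n-1}\tau.$$
That is, $h\leq A\tau^{2/n}(h+R\tau)$, whence $h\leq2AR\tau^{1+2/n}$. As
$|u|\leq Rx_n+h$ throughout $\Omega$, the claim follows.

Let $\tau_0=(2A)^{-n/2}$. Then $P(1/\tau_0,\tau_0)$ holds because $|u|\leq1$.
Applying \eqref{step} with $\tau=2^{-k}\tau_0$ for $k=0,1,\dots$, we obtain
$$|u(z)|\leq K\dist(z,\p\Omega),\qquad
K=\frac1{\tau_0}\prod_{k=0}^\infty\big(1+2^{1-2k/n}\big)<\infty,$$
where $K$ does not depend on $z$. Since $u\leq0$, every $p\in\p u(z)$ satisfies
$|p|\dist(z,\p\Omega)\leq|u(z)|$. Hence $u$ is $K$-Lipschitz on $\ov\Omega$.

\emph{Step 2 (Interior smoothness).} For $0<\e<1$, apply Theorem \ref{reg} to
$u+\e$ on $\{u<-\e\}$. There $g=\lambda(-u)^n$ lies between $\lambda\e^n$ and
$\lambda$, and is as regular as $u$. Starting from $u\in C^{0,1/2}_{loc}$, each
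application gains two derivatives. These sets exhaust $\Omega$, so
$u\in C^\infty(\Omega)$.
\end{proof}

\subsection{Uniqueness of the eigenvalue and eigenfunctions}
\begin{prop}\label{unique}
Let $u$ be a minimizer in \eqref{lam_def}. If $v\in\K(\Omega)$ and
$Mv=\Lambda|v|^n\,dx$, then $\Lambda=\lambda[\Omega]$ and $v$ is a positive
multiple of $u$.
\end{prop}

\begin{proof}
Since $E(v)=\Lambda\int_\Omega|v|^{n+1}dx$, we have $\Lambda\geq\lambda[\Omega]$.
Proposition \ref{key}, applied to the convex function $v$ and to $f=u$, gives
$$\Lambda\int_\Omega|u|^{n+1}\,dx=\int_\Omega\frac{|u|^{n+1}}{|v|^n}\,dMv
\leq E(u)=\lambda[\Omega]\int_\Omega|u|^{n+1}\,dx<\infty.$$
Hence $\Lambda=\lambda[\Omega]$ and equality holds. By the last assertion of
Proposition \ref{key}, $u$ and $v$ are proportional.
\end{proof}

\subsection{Bounds and stability of the eigenvalue}
\begin{prop}\label{stable}
The eigenvalue has the following properties on bounded open convex domains.
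\begin{itemize}
\item[(a)] $\lambda[S\Omega+b]=|\det S|^{-2}\lambda[\Omega]$ for every invertible
matrix $S$ and every $b\in\R^n$.
\item[(b)] If $\Omega\subset\Omega'$, then $\lambda[\Omega']\leq\lambda[\Omega]$.
\item[(c)] $n^{-2n}\kappa\leq|\Omega|^2\lambda[\Omega]\leq n^{2n}\kappa$, where
$\kappa=|B_1|^2\lambda[B_1]\in(0,\infty)$.
\item[(d)] If $\Omega_k\to\Omega$ in the Hausdorff distance, then
$\lambda[\Omega_k]\to\lambda[\Omega]$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Replacing $u$ by $u(S^{-1}(\cdot-b))$ transforms slopes by $(S^{-1})^t$. This
divides $E(u)$ by $|\det S|$ and multiplies $\int|u|^{n+1}dx$ by $|\det S|$.

(b) We may assume that $0\in\Omega$. Let $u$ be an eigenfunction of $\Omega'$
given by Proposition \ref{exist}. Let $v\in\K(\Omega)$, extended by zero to
$\ov{\Omega'}$. We have $(\Omega')^\circ\subset\Omega^\circ$, and the extension
does not change $\hat v$ on $(\Omega')^\circ$. By \eqref{picone} on $\Omega'$ and
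\eqref{polar} on $\Omega$,
$$\lambda[\Omega']\int_\Omega|v|^{n+1}\,dx
\leq\int_{(\Omega')^\circ}\hat v^{\,n+1}\,dy
\leq\int_{\Omega^\circ}\hat v^{\,n+1}\,dy=E(v).$$
Now take the infimum over $v$.

(c) Proposition \ref{exist} shows that $0<\kappa<\infty$. Let $\mathcal E$ be as
in Lemma \ref{john}. By (a) and (b),
$$n^{-2n}\kappa|\mathcal E|^{-2}=\lambda[n\mathcal E]\leq\lambda[\Omega]
\leq\lambda[\mathcal E]=\kappa|\mathcal E|^{-2}.$$
It remains to use $|\mathcal E|\leq|\Omega|\leq n^n|\mathcal E|$.

(d) Translate so that $B_r\subset\Omega$ for some $r>0$, and fix $\e\in(0,1)$. For
large $k$, the support functions satisfy
$|h_{\Omega_k}-h_\Omega|\leq\e r\leq\e h_\Omega$ on the unit sphere. Hence
$(1-\e)\Omega\subset\Omega_k\subset(1+\e)\Omega$, and by (a) and (b),
$$(1+\e)^{-2n}\lambda[\Omega]\leq\lambda[\Omega_k]
\leq(1-\e)^{-2n}\lambda[\Omega].$$
Letting $k\to\infty$ and then $\e\to0$ proves (d), and completes the proof of
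Theorem \ref{main}.
\end{proof}

\end{document}
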